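\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rst}{\operatorname{rst}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short construction of a branch group of exponential growth without free subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that there is a two-generator branch group $G$ of exponential growth without non-abelian free subgroups. The group is obtained from one introduced by Fink by inserting one more entry into the recursion for its second generator. A free subsemigroup can then be read off the recursion, and any two elements of $G$ satisfy a relation $[z,z^t]=1$ given by a closed formula. The same formula applies to Fink's group. We also show that $G$ has finitely generated normal subgroups, soluble proper quotients and infinite virtual first Betti number, and that it is neither just infinite nor large.
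\end{abstract}

\section{Introduction}

The best known branch groups avoid free subgroups by being periodic or by growing slowly. Bartholdi, Grigorchuk and \v{S}uni\'{c} asked in \cite[Question 16]{BGS} whether a branch group can have exponential growth and still contain no non-abelian free subgroup. Fink \cite{Fink} proposed a two-generator example, together with a recursive procedure that finds a relation between any two of its elements. Juschenko, Nekrashevych and de la Salle \cite{JNS} later proved that her group is amenable. There are other routes to a positive answer. Brieussel \cite{Brieussel} found amenable groups of directed tree automorphisms that have exponential growth. Hlushchanka and Meyer \cite{HM} exhibited a branch iterated monodromy group of exponential growth, and free subgroups in it are excluded by Nekrashevych's theorem on contracting groups \cite{Nek}. One can also apply the embedding theorem of Kionke and Schesler \cite{KS} to the lamplighter group. Each of these routes passes through a general theorem on amenability, free subgroups or embeddings. The proof given here uses only the rule for multiplying tree automorphisms and textbook group theory, and it writes the relations down.

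\medskip

Our group $G$ depends on a sequence of odd integers $l_n\geq5$ tending to infinity. For every such sequence it is a branch group (Theorem \ref{thm_branch}) of exponential growth (Theorem \ref{thm_growth}). If $l_n/(l_0\cdots l_{n-1})^3\to\infty$, then every ball of $G$ satisfies an explicit law, so $G$ has no non-abelian free subgroup (Theorem \ref{thm_word}). These three theorems and their three lemmas make up the whole answer to the question. They cover all sequences of primes allowed in Fink's theorem on free subgroups. The other properties listed in her abstract are proved for $G$ in Sections \ref{sec_normal} and \ref{sec_ab}.

The group $G$ is not Fink's group. Theorem \ref{thm_word} does apply to her group, under a much weaker hypothesis than hers. However, her proof of exponential growth rests on an incorrect estimate (Remark \ref{rem_gap}), and we do not determine the growth of her group. We also leave open whether $G$ is amenable.

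\medskip

The trees and the general shape of the generators come from \cite{Fink}, which follows Segal \cite{Segal}. The idea of conjugating a commutator off its own support is also used in \cite{Fink}, and is familiar from the work of Brin and Squier \cite{BS}. The simplification here is that a single conjugation suffices for the whole tree, so that no induction on the elements is needed. The extra entry in our recursion makes one fixed subgroup map onto all the groups induced on deeper levels, and this gives the growth. It is in the spirit of the constructions of prescribed subgroups of branch groups in \cite{SW,KS}.

\section{Rooted Trees and Automorphisms}

This section fixes notation, most of which is standard; see \cite{BGS}.

\subsection{Trees}

Given integers $l_0,l_1,\ldots\geq2$, put $X_n=\mathbb Z/l_n\mathbb Z$ and $m_n=l_0\cdots l_{n-1}$, with $m_0=1$. The vertices of the rooted tree $T_n$ are the finite words $j_nj_{n+1}\cdots$ with $j_i\in X_i$. The children of a word are its extensions by one letter, and its \emph{level} is its length. Level $n$ of $T=T_0$ has $m_n$ vertices, and we identify the subtree below each of them with $T_n$. We write $I_r$ both for $\{-r,\dots,r\}\subset\mathbb Z$ and for its image in $X_n$.

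\subsection{Automorphisms}

Automorphisms act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. The direct product of $k$ copies of a group $H$ is denoted by $H^{\times k}$. The \emph{section} $g|_v$ of $g$ at a vertex $v$ is defined by $(vu)^g=v^g\,u^{g|_v}$. It satisfies
\begin{equation}\label{eq_section}
(gh)|_v=g|_v\,h|_{v^g},
\end{equation}
so $g\mapsto g|_v$ is a homomorphism on the stabilizer of $v$. An automorphism that fixes a level pointwise is identified with the tuple of its sections on that level.

Let $W_n$ be the group of those automorphisms of $T_n$ all of whose sections act on their first level by translations. Thus $g\in W_n$ acts on $X_n$ as $j\mapsto j+\sigma(g)$. We call $\sigma(g)\in X_n$ the \emph{shift} of $g$, and
\[\supp(g)=\{j\in X_n: g|_j\neq1\}\]
its \emph{support}. The shift is a homomorphism. Two elements of shift $0$ with disjoint supports commute, and by (\ref{eq_section})
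\begin{equation}\label{eq_supp}
\supp(g^t)=\supp(g)+\sigma(t)\qquad\text{if }\sigma(g)=0.
\end{equation}

For $H\leq W_0$, let $\St_H(n)$ be the pointwise stabilizer of level $n$. The shifts of the sections on that level embed $\St_H(n)/\St_H(n+1)$ in $X_n^{\times m_n}$. Hence
\begin{equation}\label{eq_exp}
H/\St_H(n)\text{ is a finite soluble group of exponent dividing }m_n.
\end{equation}
The \emph{rigid stabilizer} $\rst_H(v)$ consists of the elements of $H$ that fix all vertices outside the subtree at $v$. The direct product of these groups over level $n$ is $\rst_H(n)$.

\begin{definition}
The group $H$ is a \emph{branch group} if it is transitive on every level of $T$ and every $\rst_H(n)$ has finite index in $H$.
\end{definition}

\section{The Construction}

In Sections 3 to 5 the $l_n$ are odd, at least $5$, and tend to infinity.

\subsection{The Generators}

Let $a_n\in W_n$ have shift $1$ and empty support. Define elements $b_n$ and $c_n=a_nb_na_n^{-1}$ of shift $0$ by the following recursion, in which the coordinates are numbered $0,1,\dots,l_n-1$:
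\begin{equation}\label{eq_rec}
\begin{aligned}
b_n&=(b_{n+1},\,c_{n+1},\,a_{n+1},\,1,\dots,1),\\
c_n&=(c_{n+1},\,a_{n+1},\,1,\dots,1,\,b_{n+1}).
\end{aligned}
\end{equation}
The first line determines the $b_n$ one level at a time, and the second follows from it. Put
\[G_n=\langle a_n,b_n\rangle,\qquad G=G_0,\]
and write $a,b,c$ for $a_0,b_0,c_0$. Deleting the entry $c_{n+1}$ from the first line gives Fink's group
\[\tilde G=\langle a_0,\tilde b_0\rangle,\qquad \tilde b_n=(\tilde b_{n+1},a_{n+1},1,\dots,1).\]

Let $B_n$ be the subgroup of elements of shift $0$ in $G_n$. By (\ref{eq_section}) and (\ref{eq_rec}) we have $B_n\leq G_{n+1}^{\times l_n}$.

\begin{lemma}\label{lem_B}
The following hold for all $n\geq0$.
\begin{enumerate}[(a)]
\item $B_n$ projects onto $G_{n+1}$ in every coordinate.
\item $B_n'$ contains $(G_{n+1}')^{\times l_n}$.
\item $B_n$ has finite index in $G_{n+1}^{\times l_n}$.
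\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in X_n$ the element $b_n(j)=a_n^{-j}b_na_n^{j}\in B_n$ has entries $b_{n+1},c_{n+1},a_{n+1}$ in coordinates $j,j+1,j+2$, and is trivial elsewhere.

(a) In coordinate $j$, the elements $b_n(j-2)$ and $b_n(j)$ have entries $a_{n+1}$ and $b_{n+1}$.

(b) As $l_n\geq5$, the supports of these two elements meet only in $j$. So their commutator is $[a_{n+1},b_{n+1}]$ in coordinate $j$ and trivial elsewhere. By (a), its conjugates under $B_n$ generate $G_{n+1}'$ in that coordinate.

(c) By (b), $B_n$ is normal in $G_{n+1}^{\times l_n}$ with abelian quotient. This quotient is generated by the images $\alpha_j,\beta_j$ of $a_{n+1},b_{n+1}$ in coordinate $j$. We have $l_{n+1}\alpha_j=0$, and $b_n(j)$ gives the relation $\beta_j+\beta_{j+1}+\alpha_{j+2}=0$. Hence $l_{n+1}\beta_{j+1}=-l_{n+1}\beta_j$. Going once round the odd cycle $X_n$ gives $2l_{n+1}\beta_j=0$, so the quotient is finite.
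\end{proof}

\begin{theorem}\label{thm_branch}
The group $G$ is a branch group. Moreover, $\St_G(n)$ is a subgroup of finite index in $G_n^{\times m_n}$ and contains $(G_n')^{\times m_n}$.
\end{theorem}

\begin{proof}
Each $a_n$ is transitive on $X_n$, so Lemma \ref{lem_B}(a) gives transitivity on all levels by induction. The second assertion is trivial for $n=0$. It passes from $n$ to $n+1$ by Lemma \ref{lem_B}(b) and (c), because $\St_G(n+1)=\St_G(n)\cap B_n^{\times m_n}$. In particular $\St_G(n)$ meets each factor of $G_n^{\times m_n}$ in a subgroup of finite index. These intersections are the rigid stabilizers of the vertices on level $n$. So $\rst_G(n)$ has finite index in $\St_G(n)$, and hence in $G$.
\end{proof}

\subsection{Finite Generation of Normal Subgroups}\label{sec_normal}

Normal subgroups are finitely generated in every finitely generated branch group. This is due to Francoeur, Grigorchuk, Leemann and Nagnibeda; see \cite[Proposition 3.5]{FM}. For completeness we include a proof along the same lines, based on Grigorchuk's commutator argument \cite{Grig}.

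\begin{theorem}\label{thm_normal}
If $1\neq N\lhd G$, then $N$ is finitely generated and $G/N$ is soluble.
\end{theorem}

\begin{proof}
Let $g\in N$ move a vertex $v$ on level $n$. The group $R=\rst_G(v)$ has finite index in a copy of $G_n$, so it has a finite generating set $s_1,\dots,s_k$. Put $t_i=s_i(s_i^{-1})^g\in N$. The second factor lies in $\rst_G(v^g)$ and so centralizes $R$. Thus $t_i$ and $s_i$ act in the same way on $R$ by conjugation, and $[s_i,s_j]=[t_i,s_j]\in N$. The elements $t_i$ and $[s_i,s_j]$ therefore generate a subgroup of $N$ that contains $R'$. By transitivity, finitely many conjugates of it generate a subgroup $M$ with $\rst_G(n)'\leq M\leq N$.

The group $G/\rst_G(n)'$ is finitely generated and virtually abelian, so its subgroup $N/\rst_G(n)'$ is finitely generated. Since $M$ is finitely generated, so is $N$. Finally, $G/\St_G(n)$ is soluble by (\ref{eq_exp}), and $\St_G(n)'\leq(G_n')^{\times m_n}\leq\rst_G(n)$ by Theorem \ref{thm_branch}. Hence $G/\rst_G(n)'$ is soluble, and so is $G/N$.
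\end{proof}

\begin{cor}
The group $G$ is not large: no subgroup of finite index maps onto a non-abelian free group.
\end{cor}

\begin{proof}
As in \cite{Fink}, such a subgroup would map onto the alternating group $A_5$. The core of the kernel would give an insoluble finite quotient of the infinite group $G$.
\end{proof}

\section{Abelianization}\label{sec_ab}

As in \cite{Fink}, the abelianization can be detected on the finite levels of the tree.

\begin{theorem}\label{thm_ab}
For all $n\geq0$ we have $G_n/G_n'\cong\mathbb Z/l_n\mathbb Z\times\mathbb Z$.
\end{theorem}

\begin{proof}
For $k\geq1$ and $g\in G_n$, let $\tau_k(g)\in X_{n+k}$ be the sum of the shifts of the sections of $g$ on level $k$ of $T_n$. This is a homomorphism by (\ref{eq_section}). We have $\tau_k(a_n)=0$, and (\ref{eq_rec}) gives $\tau_k(b_n)=2^{k-1}$, which is a unit modulo $l_{n+k}$. Suppose that $a_n^eb_n^f\in G_n'$. Applying $\sigma$ shows that $l_n$ divides $e$. Applying $\tau_k$ shows that $l_{n+k}$ divides $f$ for all $k\geq1$, so $f=0$. Since $a_n^{l_n}=1$, the result follows.
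\end{proof}

\begin{cor}
The group $G$ is not just infinite, has infinite virtual first Betti number, and does not have the congruence subgroup property.
\end{cor}

\begin{proof}
The normal subgroup $G'$ has infinite index, and it is non-trivial because $b\neq c$. By Theorems \ref{thm_branch} and \ref{thm_ab}, $\St_G(n)$ maps onto a subgroup of finite index in $\mathbb Z^{m_n}$, so subgroups of finite index in $G$ have unbounded first Betti numbers. Finally, $G$ has a subgroup of index $2$. It contains no $\St_G(n)$, by (\ref{eq_exp}) and because $m_n$ is odd.
\end{proof}

\section{Growth}

A finitely generated group has \emph{exponential growth} if the number of elements of word length at most $r$ is at least $\lambda^r$ for some $\lambda>1$ and all $r$. This does not depend on the finite generating set. A word is \emph{positive} if it involves no inverses.

\begin{lemma}\label{lem_positive}
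Distinct positive words in $c_n,a_n$ of length less than $\min(l_n,l_{n+1})$ represent distinct elements of $G_n$.
\end{lemma}

\begin{proof}
Let $g=c_n^{e_0}a_nc_n^{e_1}\cdots a_nc_n^{e_k}$ with $0\leq k<l_n$ and $0\leq e_i<l_{n+1}$. Then $\sigma(g)=k$, and
\[g|_j=(c_n|_j)^{e_0}(c_n|_{j+1})^{e_1}\cdots(c_n|_{j+k})^{e_k}.\]
The only first-level section of $c_n$ with non-zero shift is $c_n|_1=a_{n+1}$. Hence $\sigma(g|_{1-i})=e_i$ for $0\leq i\leq k$, and $g$ determines the word.
\end{proof}

\begin{theorem}\label{thm_growth}
The elements $b$ and $c$ freely generate a free semigroup. In particular $G$ has exponential growth.
\end{theorem}

\begin{proof}
By (\ref{eq_rec}), both $b$ and $c$ fix the vertex $v=0\cdots01$ on level $n\geq1$, and
\[b|_v=c_n,\qquad c|_v=a_n.\]
So if two distinct positive words in $b,c$ were equal in $G$, the same words in $c_n,a_n$ would be equal in $G_n$ for all $n\geq1$. For large $n$ this contradicts Lemma \ref{lem_positive}. The ball of radius $r$ with respect to $\{a,b,c\}$ thus has at least $2^r$ elements.
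\end{proof}

\begin{remark}\label{rem_gap}
Proposition 5.4 of \cite{Fink}, in the arXiv version, considers words of length at most $2l_i$ in two generators and claims that they give at least $2^{l_i-1}(l_i-1)^{l_i/2-2}$ elements. There are at most $5^{2l_i}$ such words, which is a smaller number once $l_i$ is large. The proof of exponential growth for $\tilde G$ in \cite[Theorem 5.5]{Fink} depends on this estimate.
\end{remark}

\section{Non-Trivial Words}

This section treats $G$ and $\tilde G$ together. It uses only the following property of their generators, and the parity of the $l_n$ plays no role.

\begin{definition}
A sequence of subsets $S_n\subseteq W_n$, each closed under inverses, is \emph{narrow} if every $s\in S_n$ has shift in $I_1$, support in $I_2$, and all its first-level sections in $S_{n+1}\cup\{1\}$. An element of $W_n$ has \emph{length at most $r$} if it is a product of at most $r$ elements of $S_n$.
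\end{definition}

The sequences $\{a_n^{\pm1},b_n^{\pm1},c_n^{\pm1}\}$ and $\{a_n^{\pm1},\tilde b_n^{\pm1}\}$ are both narrow. Fix any narrow sequence $(S_n)$.

\begin{lemma}\label{lem_narrow}
If $g\in W_n$ has length at most $r$, then so do all its sections. Moreover $\sigma(g)\in I_r$ and $\supp(g)\subseteq I_{r+1}$.
\end{lemma}

\begin{proof}
Write $g=s_1\cdots s_k$ with $k\leq r$ and $s_i\in S_n$. Then $\sigma(g)\in I_r$, and $g|_j$ is the product of the sections $s_i|_{j+d_i}$, where $d_i=\sigma(s_1\cdots s_{i-1})\in I_{r-1}$. Each of these lies in $S_{n+1}\cup\{1\}$, and all are trivial if $j\notin I_{r+1}$. Deeper sections are handled by induction.
\end{proof}

\begin{theorem}\label{thm_word}
Suppose that $l_n/m_n^3\to\infty$. Given an integer $L\geq1$, choose $n$ such that $l_i>43(m_nL)^3$ for all $i\geq n$, and put $m=m_n$ and $r=mL$. In the free group $F$ on $x,y$ define
\[z=[x^m,y^m],\qquad t=(x^m)^{11r}(y^m)^{22r^2},\qquad w_L=[z,z^t].\]
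Then $w_L\neq1$, and $w_L(g,h)=1$ for all $g,h\in\langle S_0\rangle$ of length at most $L$. In particular $\langle S_0\rangle$ has no non-abelian free subgroup.
\end{theorem}

\begin{proof}
A suitable $n$ exists because $m_i\geq m_n$ for $i\geq n$. We have $1\neq z\in F'$ and $t\notin F'$. As $F/F'$ is torsion-free, $z$ and $t$ are not powers of a common element. They therefore form a basis of a free subgroup, and $w_L\neq1$.

The elements $g^m$ and $h^m$ have length at most $r$, and they fix level $n$ by (\ref{eq_exp}). We show that $w_L(g,h)$ fixes an arbitrary vertex $u$. This is clear if both $g^m$ and $h^m$ fix $u$. Otherwise let $v$ be the longest prefix of $u$ that they both fix, and let $i\geq n$ be its level. Put
\[p=g^m|_v,\qquad q=h^m|_v,\qquad \bar z=[p,q],\qquad \bar t=p^{11r}q^{22r^2}.\]
Then $w_L(g,h)$ fixes $v$ and has section $[\bar z,\bar z^{\bar t}]$ there. It suffices to show that this section is trivial.

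By Lemma \ref{lem_narrow}, $p$ and $q$ have length at most $r$. So $\bar z$ has shift $0$ and support in $I_{4r+1}\subseteq I_{5r}$. The shifts of $p$ and $q$ are represented by integers $e,f\in I_r$, and these are not both zero by the choice of $v$. Hence $e+2rf\neq0$, and the shift of $\bar t$ is represented by the integer
\[d=11r(e+2rf),\qquad\text{with}\quad 11r\leq|d|\leq33r^3.\]
For integers $j,k\in I_{5r}$ we get $0<|j+d-k|\leq43r^3<l_i$. Thus $I_{5r}$ and $I_{5r}+d$ are disjoint in $X_i$. By (\ref{eq_supp}), the elements $\bar z$ and $\bar z^{\bar t}$ have disjoint supports, so they commute.
\end{proof}

Together with Theorems \ref{thm_branch} and \ref{thm_growth}, this gives the main result.

\begin{theorem}
Let the $l_n\geq5$ be odd with $l_n/m_n^3\to\infty$; for example, take $l_n=5^{5^n}=5m_n^4$. Then $G$ is a two-generator branch group that has exponential growth and contains no non-abelian free subgroup. \qed
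\end{theorem}

The hypothesis of \cite[Theorem 6.9]{Fink} is $l_n\geq(25l_{n-1})^{3m_n}$, which implies $l_n/m_n^3\to\infty$. Applied to $\tilde G$, Theorem \ref{thm_word} therefore contains that theorem as well.

\end{document}
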